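\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lp}[1]{\mathbf{L}^{#1}}
\newcommand{\Ck}[1]{\mathbf{C}^{#1}}
\newcommand{\Cc}[1]{\mathbf{C}_c^{#1}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tv}{TV}

\title{Existence, stability and non-uniqueness for a non-local model\\ for material flow with the Heaviside function}
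\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two-dimensional non-local model for material flow on conveyor belts is known to be well posed once the Heaviside function in its flux has been smoothed. We study the model without smoothing. Global entropy solutions exist for all bounded, integrable, non-negative data, and the solutions of the smoothed models converge to entropy solutions along subsequences. We prove $\BV$ bounds, uniqueness and $\Lp1$-Lipschitz stability as long as the averaged density has no critical points in the congested region other than non-degenerate maxima. Without such a condition uniqueness is false. For every non-zero even Schwartz kernel and every $k$, there are a belt velocity and an initial density of class $\Cc k$, the latter not exceeding the maximal density, which give rise to a continuum of entropy solutions. Uniqueness also fails for H\"older continuous approximations of the Heaviside function, with any exponent less than one.
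\end{abstract}

\noindent\textit{Mathematics Subject Classification:} 35L65, 35A02, 35R09

\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{eq:1}
\left\{\begin{array}{ll}
\partial_t\rho+\dv\big(\rho\,v(x)+\rho\,H(\rho-\rho_{max})\,I(\rho)\big)=0, & (t,x)\in\Pi:=[0,T]\times\R^2,\\
\rho(0,x)=\rho_o(x), & x\in\R^2,
\end{array}\right.
\end{equation}
where $\rho_{max}>0$ and, for a given $\eps>0$,
\begin{equation}\label{eq:I}
I(\rho)=-\eps\,\frac{\nabla(\eta*\rho)}{\sqrt{1+|\nabla(\eta*\rho)|^2}}.
\end{equation}

Problem~\eqref{eq:1} was proposed in~\cite{original} for the density $\rho$ of parts carried by a belt with velocity $v$. The operator $I$, which comes from the crowd model~\cite{CGL}, describes collisions. In~\cite{original}, $H$ is the Heaviside function, so that collisions start exactly at the maximal density.

The available theory replaces $H$ by a smooth function. In that case Rossi, Wei{\ss}en (K\"otz), Goatin and G\"ottlich~\cite[Theorem~2.2]{RWGG} proved existence, uniqueness and $\BV$ bounds for data in $\Lp\infty\cap\BV$; see also~\cite{ACG,CM}. Their $\BV$ and stability estimates degenerate as $\norm{H'}_{\Lp\infty}\to\infty$. The recent multi-class extension~\cite{GGZ} also needs a smooth $H$. The well-posedness result~\cite{Chodron} admits rough kernels, but requires a mobility of class $\Ck{1,1}$. For power mobilities and the Coulomb kernel, existence and weak--strong uniqueness are proved in~\cite{CE}. Fluxes that jump in the unknown have been studied for \emph{local} conservation laws in~\cite{BGMS,Carrillo,GSWZ,Panov}, and we take our notion of solution from these works.

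Our aim is to determine what remains of~\cite[Theorem~2.2]{RWGG} when $H$ is not smooth. Existence survives, even without the $\BV$ assumption on the datum. Its proof adapts known tools: measure-valued solutions~\cite{DiPerna,EGH} and a vanishing absorption term, as in~\cite{GSWZ}. The $\BV$ bound and uniqueness survive under a geometric condition, thanks to a weighted estimate which exploits the gradient structure of~\eqref{eq:I}. Unconditional uniqueness does not survive. Our counterexample covers the Gaussian kernel used in the simulations of~\cite{RWGG}, and shows that the solutions of the smoothed models may have no limit as the smoothing is removed.

Section~\ref{sec:MR} states the results. Existence is proved in Section~\ref{sec:exist} and stability in Section~\ref{sec:lip}. Section~\ref{sec:non} contains the counterexample. The doubling of variables argument is postponed to Appendix~\ref{sec:tec}.

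\section{Main results}\label{sec:MR}

We write $r^\pm=\max\{\pm r,0\}$ and $\R^+=[0,+\infty[$; functions in $\BV$ are understood to be integrable. The standing assumptions are:
\begin{itemize}
\item[$\boldsymbol{(v)}$] $v\in(\Ck2\cap\mathbf{W}^{2,\infty})(\R^2;\R^2)$.
\item[$\boldsymbol{(H)}$] $0\le H\le1$, and $f(r)=r^+H(r-\rho_{max})$ is non-decreasing.
\item[$\boldsymbol{(\eta)}$] $\eta\in(\Ck3\cap\mathbf{W}^{3,\infty})(\R^2;\R)$.
\end{itemize}
The bounds on $v$ and the properties in $\boldsymbol{(H)}$ are also used in the proofs of~\cite{RWGG}. No continuity of $H$ is required here.

We fill in the jumps of $f$ and parametrise its graph. For each $z\in\R$ there is exactly one pair $(A(z),B(z))$ such that
\[
A(z)+B(z)=z,\qquad f(A(z)-)\le B(z)\le f(A(z)+).
\]
The functions $A,B$ are non-decreasing and $1$-Lipschitz, $A$ is onto, and $0\le B\le A$ on $\R^+$.

\begin{definition}\label{def:sol}
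A function $\rho\in\Ck0([0,T];\Lp1(\R^2))$ is a solution to~\eqref{eq:1} if $\rho=A(z)$ for some $z\in\Lp\infty(\Pi;\R^+)$ such that, with $w=I(\rho)$,
\begin{multline}\label{eq:ent}
\iint_\Pi\Big\{|A(z)-A(\kappa)|(\partial_t\varphi+v\cdot\nabla\varphi)+|B(z)-B(\kappa)|\,w\cdot\nabla\varphi\\
-\sgn(z-\kappa)\big[A(\kappa)\dv v+B(\kappa)\dv w\big]\varphi\Big\}+\int_{\R^2}|\rho_o-A(\kappa)|\,\varphi(0,\cdot)\ge0
\end{multline}
for all $\kappa\in\R$ and $\varphi\in\Cc1([0,T[\times\R^2;\R^+)$. We set $q=B(z)$.
\end{definition}

Taking $|\kappa|$ large gives $\partial_t\rho+\dv(\rho v+qw)=0$. If $H$ is continuous, then $q=f(\rho)$ and~\eqref{eq:ent} is Kru\v zkov's condition~\cite{Kruzkov}, as in~\cite{RWGG}. For the Heaviside function, $q=f(\rho)$ where $\rho\ne\rho_{max}$, and $q\in[0,\rho_{max}]$ elsewhere.

\begin{theorem}[Existence]\label{thm:ex}
For all $\rho_o\in(\Lp1\cap\Lp\infty)(\R^2;\R^+)$ and $T>0$, problem~\eqref{eq:1} has a solution. Every solution satisfies
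\[
\norm{\rho(t)}_{\Lp1}=\norm{\rho_o}_{\Lp1},\qquad
\norm{\rho(t)}_{\Lp\infty}\le\norm{\rho_o}_{\Lp\infty}e^{\mathcal C_\infty t},
\]
with $\mathcal C_\infty=\norm{\dv v}_{\Lp\infty}+2\eps\norm{\nabla^2\eta}_{\Lp\infty}\norm{\rho_o}_{\Lp1}$.

Moreover, let $H_n$ satisfy $\boldsymbol{(H)}$ and converge a.e.\ to $H$, and let $\rho_{o,n}\ge0$ be uniformly bounded and converge to $\rho_o$ in $\Lp1$. Then any sequence of corresponding solutions has a subsequence converging in $\Lp1(\Pi)$ to a solution to~\eqref{eq:1}.
\end{theorem}

\begin{theorem}[$\BV$ bound and stability]\label{thm:un}
Let $\rho$ be a solution with $\rho_o\in(\Lp\infty\cap\BV)(\R^2;\R^+)$. Assume that there are $r_0>0$ and a compact set $\mathcal K\subset\Pi$ such that
\begin{itemize}
\item[{\rm(R1)}] $f$ is Lipschitz continuous on $[0,r_0[$, and $\rho<r_0$ a.e.\ outside $\mathcal K$;
\item[{\rm(R2)}] at each point of $\mathcal K$, either $\nabla(\eta*\rho)\neq0$ or $\nabla^2(\eta*\rho)$ is negative definite.
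\end{itemize}
Then $\rho\in\BV(\Pi)$ and
\begin{equation}\label{eq:bv}
\sup_{t\in[0,T]}\tv(\rho(t))+\int_0^T\tv(q(t))\dd t<+\infty.
\end{equation}
Every solution $\sigma$, with any datum $\sigma_o\in(\Lp1\cap\Lp\infty)(\R^2;\R^+)$, satisfies
\begin{equation}\label{eq:lip}
\norm{\rho(t)-\sigma(t)}_{\Lp1}\le\norm{\rho_o-\sigma_o}_{\Lp1}\exp\Big(C\int_0^t\big(1+\tv(q(s))\big)\dd s\Big),
\end{equation}
where $C$ depends only on $\eps$, $\eta$ and $\norm{\rho_o}_{\Lp1}$. In particular, $\rho$ is the only solution with datum $\rho_o$, and the whole sequence in Theorem~\ref{thm:ex} converges to it.
\end{theorem}

If $f$ is Lipschitz continuous, the choice $\mathcal K=\emptyset$, $r_0>\norm{\rho}_{\Lp\infty}$ gives back the well-posedness result of~\cite{RWGG}. For the Heaviside function one takes $r_0=\rho_{max}$, so that (R2) only concerns the congested region. For short times it can be checked on the datum.

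\begin{corollary}\label{cor:loc}
Let $H$ be the Heaviside function and $\rho_o\in(\Lp\infty\cap\BV)(\R^2;\R^+)$. Assume that $\rho_o\le r<\rho_{max}$ outside a compact set in which every critical point of $\eta*\rho_o$ is a non-degenerate maximum. Then, for some $T>0$, problem~\eqref{eq:1} has a unique solution, and it satisfies~\eqref{eq:bv} and~\eqref{eq:lip}.
\end{corollary}

For the last result, let $\alpha\in[0,1[$ and assume:
\begin{itemize}
\item[$\boldsymbol{(H_\alpha)}$] $H:\R\to[0,1]$ is non-decreasing, vanishes for $r\le0$, is smooth for $r>0$, and $H(r)=r^\alpha$ for small $r>0$.
\end{itemize}
The case $\alpha=0$ is the Heaviside function. Fix a smooth non-decreasing $h$ with $h(r)=0$ for $r\le1$ and $h(r)=1$ for $r\ge2$, and define the smooth functions $H_\delta(r)=h(r/\delta)H(r)$.

\begin{theorem}[Non-uniqueness]\label{thm:non}
Let $\rho_{max}=1$ and $\eps>0$, let $\eta\not\equiv0$ be any even Schwartz function, and let $\boldsymbol{(H_\alpha)}$ hold. For every integer $k\ge1$ with $k\alpha<1$ there exist $v\in\Cc{k+1}(\R^2;\R^2)$ and $\rho_o\in\Cc k(\R^2;[0,1])$ such that, for every $T>0$, problem~\eqref{eq:1} has a continuum of solutions.

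More precisely, the unique solutions $\rho_\delta$ corresponding to $H_\delta$ and $\rho_o$ have a continuum of limit points in $\Lp1(\Pi)$ as $\delta\to0$, and each of them solves~\eqref{eq:1}.
\end{theorem}

\begin{remark}\rm
For the Heaviside function $k$ is arbitrary. Since $k=1$ is allowed for every $\alpha<1$, the Lipschitz assumption on $f$ in~\cite[Theorem~2.2]{RWGG} cannot be weakened to any H\"older condition. In the counterexample, (R2) fails at degenerate critical points. We do not decide whether non-degenerate saddles or minima can be allowed in (R2), nor whether there are counterexamples of class $\Ck\infty$.
\end{remark}

\section{Existence}\label{sec:exist}

\subsection{The problem with a given field}

Call a field $w$ \emph{admissible} if $w$ and its spatial gradient are bounded and Lipschitz continuous on $\Pi$. For such $w$, consider
\begin{equation}\label{eq:loc}
\partial_tA(z)+\dv\big(A(z)v+B(z)w\big)+G(t,x,z)=0,\qquad A(z)|_{t=0}=\rho_o.
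\end{equation}
Here $G=\chi(t,x)(z-z_0)^+$, where $z_0\ge0$ and $\chi\ge0$ is smooth and constant outside a compact set. Unless stated otherwise, $G=0$.

A \emph{solution} to~\eqref{eq:loc} is a non-negative $z\in\Lp\infty(\Pi)\cap\Lp\infty(0,T;\Lp1)$ satisfying~\eqref{eq:ent} with $G(t,x,z)$ added in the square bracket. We also call its density $\rho=A(z)$ a solution. A \emph{process solution}~\cite{EGH} depends on a further variable $\omega\in\,]0,1[$, belongs to the corresponding spaces, and satisfies the same inequality after integration in $\omega$. We denote by $\langle\cdot\rangle$ the integral over these variables, taking an independent one for each process solution involved.

\begin{lemma}[Comparison]\label{lem:kato}
Let $z,z'$ be process solutions with data $(\rho_o,w,G)$ and $(\rho_o',w',G')$, where $G\ge G'$. Put $\rho=A(z)$, $q=B(z)$, $\rho'=A(z')$, $q'=B(z')$. Assume either that $w=w'$, and set $\mathcal E=0$, or that $z'$ is a solution with $\tv(q')\in\Lp1(0,T)$, and set
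\[
\mathcal E(t)=\norm{(w-w')(t)}_{\Lp\infty}\tv(q'(t))+\norm{\dv(w-w')(t)}_{\Lp\infty}\norm{q'(t)}_{\Lp1}.
\]
\begin{itemize}
\item[{\rm(a)}] For a.e.\ $t$,
\[
\int\langle(\rho-\rho')^+\rangle(t)+\int_0^t\!\!\int\big\langle(G'(z)-G'(z'))^+\big\rangle\le\int(\rho_o-\rho_o')^++\int_0^t\mathcal E.
\]
\item[{\rm(b)}] If $w=w'$ and $\rho=\rho'$, then $\dv\big(\langle(q-q')^+\rangle w\big)\le0$ in distributions.
\item[{\rm(c)}] If $z$ is a solution with $G=0$, then $\rho\in\Ck0([0,T];\Lp1)$ and its mass is constant.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{sec:tec}. We also use Young's theorem in the form given in~\cite{EGH}: a bounded sequence $z_n$ in $\Lp\infty(\Pi)$ has a subsequence which \emph{generates} some $z\in\Lp\infty(\Pi\times\,]0,1[)$, meaning that $\Phi(z_n)\to\langle\Phi(z)\rangle$ weakly-$*$ for every continuous $\Phi$. If $\Phi(z)$ does not depend on $\omega$, the convergence is strong in $\Lp1_{loc}$, as one sees by considering $\Phi^2$.

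\begin{lemma}[Passage to the limit]\label{lem:lim}
Let $z_n\ge0$ be bounded in $\Lp\infty(\Pi)\cap\Lp\infty(0,T;\Lp1)$. Suppose that $z_n$ satisfies the entropy inequalities for data $f_n,v_n,w_n,G_n,\rho_{o,n}$, up to errors which tend to zero for each $\kappa$ and each smooth $\varphi$. Assume that $f_n\to f$ a.e., that $\rho_{o,n}\to\rho_o$ in $\Lp1$, and that $v_n,w_n,\dv v_n,\dv w_n,G_n$ converge locally uniformly to $v,w,\dv v,\dv w,G$. Then a subsequence generates a process solution to~\eqref{eq:loc}.
\end{lemma}

\begin{proof}
By monotonicity, $A_n\to A$ and $B_n\to B$ locally uniformly. Hence all terms pass to the limit if $\{z=\kappa\}$ is negligible, which excludes countably many $\kappa$. For an excluded value, average the limits of the inequalities as $\kappa'\uparrow\kappa$ and $\kappa'\downarrow\kappa$.
\end{proof}

The lemma applies to the viscous approximations
\begin{equation}\label{eq:visc}
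\partial_t\rho_n+\dv\big(\rho_nv_n+f_n(\rho_n)w_n\big)+\chi\,g_n(z_n)=\tfrac1n\Delta\rho_n,\qquad z_n=\rho_n+f_n(\rho_n).
\end{equation}
Here $v_n,w_n$ are mollifications of $v,w$. The function $f_n$ is the convolution of $f$ with a mollifier supported in $]0,1/n[$, so that $f_n'\ge0$ and $0\le f_n(r)\le r^+$. The $g_n$ are smooth and non-decreasing on $\R^+$, satisfy $0\le g_n(z)\le z$, and converge locally uniformly to $(z-z_0)^+$. The data $\rho_{o,n}\in\Cc\infty$ are obtained from $\rho_o$ by cut-off and mollification. This semilinear parabolic problem has a smooth, rapidly decaying solution. Its mass does not increase, and the maximum principle gives
\begin{equation}\label{eq:max}
0\le\rho_n(t)\le\norm{\rho_o}_{\Lp\infty}\exp\big(t\norm{\dv v}_{\Lp\infty}+t\norm{\dv w}_{\Lp\infty}\big).
\end{equation}
The entropy inequalities hold up to the error $\frac1n\iint|\rho_n-A_n(\kappa)|\Delta\varphi$.

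\begin{proposition}\label{prop:loc}
For $w$ admissible, $G=0$ and $\rho_o\in(\Lp1\cap\Lp\infty)(\R^2;\R^+)$, problem~\eqref{eq:loc} has a solution. Its density $\rho_w$ satisfies the bound~\eqref{eq:max}, and $A(z)=\rho_w$ for every process solution $z$.
\end{proposition}

\begin{proof}
For $\tau>0$, the approximations~\eqref{eq:visc} give a process solution $z_\tau$ with $G=\tau z$. Lemma~\ref{lem:kato}(a), applied to two copies of $z_\tau$, shows that $z_\tau$ does not depend on $\omega$. It also gives $z_\tau\le z_{\tau'}$ for $\tau\ge\tau'$. As $\tau\downarrow0$, the $z_\tau$ thus converge a.e., and by Lemma~\ref{lem:lim} the limit is a solution with $G=0$. The last claim follows from Lemma~\ref{lem:kato}(a).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ex}}

Suppose that $\partial_t\rho+\dv(\rho v+qw)=0$ with $0\le q\le\rho$ and $|w|\le\eps$. Then the mass is constant, and for $|\nu|\le2$
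\begin{equation}\label{eq:time}
|\partial_t\partial^\nu(\eta*\rho)|\le\norm{\nabla\partial^\nu\eta}_{\Lp\infty}(\norm{v}_{\Lp\infty}+\eps)\norm{\rho_o}_{\Lp1}.
\end{equation}
So $I(\rho)$ belongs to the set $\mathcal W$ of fields $w$ such that $|w|\le\eps$ and $w,\nabla w$ are $M$-Lipschitz on $\Pi$, where $M$ depends only on $\eps,\eta,v$ and a bound on the mass. This set is convex and compact for locally uniform convergence, and convergence in $\mathcal W$ implies locally uniform convergence of the gradients. The $\Lp\infty$ estimate follows from Proposition~\ref{prop:loc}, since $|\dv I(\rho)|\le2\eps\norm{\nabla^2\eta}_{\Lp\infty}\norm{\rho_o}_{\Lp1}$.

Let $w_n\to w$ in $\mathcal W$, let $H_n,\rho_{o,n}$ be as in the statement, and let $\rho_n$ solve the corresponding problems~\eqref{eq:loc}. By Lemma~\ref{lem:lim} and Proposition~\ref{prop:loc}, $\rho_n\to\rho_w$ in $\Lp1_{loc}$. Since the masses converge, the convergence holds in $\Lp1(\Pi)$. By~\eqref{eq:time}, $\nabla\eta*\rho_n\to\nabla\eta*\rho_w$ uniformly on $\Pi$.

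In particular, $w\mapsto I(\rho_w)$ maps $\mathcal W$ continuously into itself. The Schauder--Tychonoff theorem gives a fixed point, hence a solution to~\eqref{eq:1}. For the last assertion, apply the previous paragraph to a convergent subsequence of $w_n=I(\rho_n)$.\qed

\subsection{Passive solutions}\label{sec:pas}

We call \emph{passive} a solution of the linear equation $\partial_t\rho+\dv(\rho v)=0$. If $f=0$ on $[0,r[$ and a passive solution satisfies $0\le\rho\le r$, then $z=\rho$ solves~\eqref{eq:loc} for every $w$, with $q=0$. Indeed, \eqref{eq:ent} reduces to the entropy inequality for the linear equation if $\kappa\le r$, and to its weak formulation if $\kappa>r$.

\section{Lipschitz continuous dependence on initial data}\label{sec:lip}

\subsection{\texorpdfstring{$\BV$}{BV} bound}

We first prove~\eqref{eq:bv}. Set $\phi=\eta*\rho$ and $w=I(\rho)$. Where $\nabla\phi\ne0$ we have $w\cdot\nabla\phi<0$, and where $\nabla\phi=0$ we have $\nabla w=-\eps\nabla^2\phi$. By (R2) and compactness there are $\Lambda,c>0$ such that
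\[
b:=-\Lambda\,w\cdot\nabla\phi+\min_{|\xi|=1}\xi\cdot(\nabla w)\,\xi\ge2c
\]
in a bounded neighbourhood of $\mathcal K$. Choose a smooth $\chi\ge0$ which vanishes on $\mathcal K$ and equals a large constant outside this neighbourhood, so that $b+\chi\ge2c$ on $\Pi$. Put $z_0=r_0+f(r_0-)$ and $G=\chi\,(z-z_0)^+$. By (R1), $G$ vanishes a.e.\ along the given solution $z$. Hence $z$ also solves~\eqref{eq:loc} with this $G$.

Consider~\eqref{eq:visc}, choosing $g_n$ so that $g_n'=1$ on $[r_0+f_n(r_0),+\infty[$. Differentiation gives
\begin{multline*}
\partial_t\partial_i\rho_n+\dv\big((v_n+f_n'w_n)\partial_i\rho_n\big)+(\partial_iv_n+f_n'\,\partial_iw_n)\cdot\nabla\rho_n+\chi g_n'(1+f_n')\,\partial_i\rho_n\\
=\tfrac1n\Delta\partial_i\rho_n-\rho_n\,\partial_i\dv v_n-f_n\,\partial_i\dv w_n-g_n\,\partial_i\chi.
\end{multline*}
The last three terms are bounded by $C\rho_n$. Multiply by $e^{\Lambda\phi}\partial_i\rho_n/|\nabla\rho_n|$, with the usual regularisation of the modulus, sum over $i$ and integrate. Since $\phi$, $\partial_t\phi$, $\nabla\phi$ and $\Delta\phi$ are bounded, we obtain
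\[
\frac{\mathrm d}{\mathrm dt}\int e^{\Lambda\phi}|\nabla\rho_n|+\int e^{\Lambda\phi}(b_n+\chi g_n')\,f_n'\,|\nabla\rho_n|\le C\int e^{\Lambda\phi}|\nabla\rho_n|+C.
\]
Here $C$ does not depend on $n$, and $b_n$ is defined as $b$ with $w_n$ in place of $w$, so that $b_n\to b$ uniformly. Where $\rho_n\ge r_0$ we have $g_n'=1$, hence $b_n+\chi g_n'\ge c$ for large $n$. Where $\rho_n<r_0$, the factor $f_n'$ is bounded by the Lipschitz constant in (R1). Therefore, with a larger $C$,
\begin{equation}\label{eq:wbv}
\frac{\mathrm d}{\mathrm dt}\int e^{\Lambda\phi}|\nabla\rho_n|+c\int e^{\Lambda\phi}|\nabla f_n(\rho_n)|\le C\int e^{\Lambda\phi}|\nabla\rho_n|+C.
\end{equation}
By Gronwall's lemma, $\sup_t\tv(\rho_n)+\int_0^T\tv(f_n(\rho_n))$ is bounded uniformly in $n$.

It remains to identify the limit. A subsequence of $z_n$ generates a process solution $\tilde z$ with the same data and the same $G$ as $z$. Lemma~\ref{lem:kato} gives $A(\tilde z)=\rho$ and $\dv(\langle|B(\tilde z)-q|\rangle w)\le0$. Test this inequality with $e^\phi$, which is allowed after a cut-off because $q$ and $B(\tilde z)$ are integrable. We get
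\[
\iint_\Pi\langle|B(\tilde z)-q|\rangle\,e^\phi\,w\cdot\nabla\phi\ge0,
\]
so $B(\tilde z)=q$ a.e.\ where $\nabla\phi\ne0$. This covers almost all of $\mathcal K$, since at each time the critical points in $\mathcal K$ are isolated. Outside $\mathcal K$, (R1) gives $B(\tilde z)=f(\rho)=q$. Thus $\rho_n\to\rho$ and $f_n(\rho_n)\to q$ in $\Lp1_{loc}$, and~\eqref{eq:bv} follows by lower semicontinuity. Finally, $\partial_t\rho=-\dv(\rho v+qw)$ is a finite measure, so $\rho\in\BV(\Pi)$.

\subsection{Stability}

\begin{proof}[End of the proof of Theorem~\ref{thm:un}]
The map $p\mapsto p/\sqrt{1+|p|^2}$ has bounded first and second derivatives. Hence
\[
\norm{I(\rho(t))-I(\sigma(t))}_{\mathbf W^{1,\infty}}\le C\norm{\rho(t)-\sigma(t)}_{\Lp1},
\]
with $C$ as in the statement. Apply Lemma~\ref{lem:kato}(a) to $(\sigma-\rho)^+$, and use $|r|=2r^+-r$ and conservation of mass:
\[
\norm{\rho(t)-\sigma(t)}_{\Lp1}\le\norm{\rho_o-\sigma_o}_{\Lp1}+C\int_0^t\big(1+\tv(q(s))\big)\norm{\rho(s)-\sigma(s)}_{\Lp1}\dd s.
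\]
Gronwall's lemma yields~\eqref{eq:lip}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:loc}]
Let $\rho$ be a solution, let $\mathcal K_o$ be the given compact set, and let $\underline\rho$ be the passive solution with datum $\min\{\rho_o,r\}$. For short times $\underline\rho\le r'<\rho_{max}$, so $e=\rho-\underline\rho\ge0$ by Section~\ref{sec:pas} and Lemma~\ref{lem:kato}. We have $\partial_te+\dv(ev+qw)=0$, and $q>0$ implies $e\ge\rho_{max}-r'$. Hence $|ev+qw|\le Ve$ for some constant $V$, and the support of $e$ spreads at speed at most $V$. Thus (R1) holds with $r_0=\rho_{max}$ and $\mathcal K=\{(t,x)\in\Pi:\operatorname{dist}(x,\mathcal K_o)\le Vt\}$. The alternative in (R2) is an open condition which holds on $\{0\}\times\mathcal K_o$, hence on $\mathcal K$ if $T$ is small.
\end{proof}

\section{Non-uniqueness}\label{sec:non}

The datum in Theorem~\ref{thm:non} contains a sequence of \emph{gates}, placed alternately near two points. Gate $n$ is a bundle of thin horizontal stripes, which the belt compresses slightly above the maximal density at a time of order $\ell_n$, where $\ell_n\downarrow0$. If undisturbed, the excess mass slides along the stripes and creates a small vertical field at gate $n-1$. That field pushes the excess mass of gate $n-1$ sideways into the gaps between its stripes, so that gate $n-1$ creates almost no field. Thus each gate fires exactly when the preceding one in time does not. Since there is no first gate, both alternating patterns can occur.

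\subsection{The belt and the background density}

Fix an even integer $K\ge2$ so large that $\beta=K/(1-\alpha)$ satisfies $\beta>k(\alpha\beta+6)+12$. Let $J$ be the even integer in $]\beta-12,\beta-10]$, and set
\[
D=\lceil\beta\rceil+5,\qquad\gamma=\frac{3}{2(\beta+3)}.
\]
Then $J>k(\alpha\beta+6)\ge6$, $\gamma<1/4$ and $1\le\beta\gamma\le3/2$.

Rotate the axes so that $\partial_{12}\eta(0)=0$. Since $\eta$ is even,
\begin{equation}\label{eq:even}
|\partial_{12}\eta(x)|\le C|x|^2.
\end{equation}
By the Fourier transform, $\partial_{12}\eta\not\equiv0$. Choose $P_1\ne0$ with $\mu:=\partial_{12}\eta(\pm P_1)\ne0$, and put $P_0=0$ and $P_n=P_{n\bmod2}$. We call $P_0,P_1$ the \emph{sites}. In formulas valid near a site, $x$ denotes the position relative to that site.

For small $r>0$, let $\theta$ be a cut-off supported in $\{|x|<r\}$ and equal to $1$ near $0$. Near each site set
\[
\psi=\theta(x)(1-x_2),\qquad m=1+\theta(x)(x_1^-)^\beta,
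\]
and let $\psi=0$, $m=1$ elsewhere. Define
\[
v=m\,(-\partial_2\psi,\partial_1\psi)\in\Cc{k+1}.
\]
Close to the sites, $m=1+(x_1^-)^\beta\le2$ and $v=(m,0)$. Since $\dv(v/m)=0$, a function $\rho$ is passive if and only if $u=m\rho$ is constant along the flow of $v$. As $m\ge1$, a passive solution with $u\le1$ at some time satisfies $\rho\le1$ at all times.

Take a smooth $\Gamma:\R\to[1/2,1]$ with $\Gamma(0)=1/2$ and $\Gamma(s)=1-(1-s)^J$ near $s=1$, and a cut-off $\theta_R$ equal to $1$ for $|x|\le R$. For large $R$, the function $\theta_R\Gamma(\psi)/m$ is a stationary passive solution.

\begin{lemma}[Background]\label{lem:back}
There are $r,R,c_*>0$ and $\rho_c\in\Cc\infty$, supported at distance greater than $r$ from the sites, such that $\rho_b=\theta_R\Gamma(\psi)/m+\rho_c$ is a stationary passive solution, $0\le m\rho_b\le1$, and near both sites
\[
m\rho_b=1-x_2^J,\qquad-\nabla\eta*\rho_b=(c_*x_1^K,0)+O(|x|^D).
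\]
\end{lemma}

\begin{proof}
The functions $\partial^\nu\eta(P_i-\cdot)$, with $i=0,1$ and $1\le|\nu|\le D$, are linearly independent. Indeed, a linear relation gives polynomials $\pi_0,\pi_1$ such that $\pi_0(\xi)+\pi_1(\xi)e^{\mathrm iP_1\cdot\xi}$ vanishes on the open set $\{\hat\eta\ne0\}$, hence everywhere, which forces $\pi_0=\pi_1=0$. So the map $\rho_c\mapsto(\partial^\nu\eta*\rho_c(P_i))_{i,\nu}$ is bijective on some finite-dimensional subspace of $\Cc\infty(\R^2\setminus\{P_0,P_1\})$, which we fix first.

As $r\to0$ and $R\to\infty$, the function $\theta_R\Gamma(\psi)/m$ tends boundedly and a.e.\ to $1/2$, so its image under the same map tends to zero. Hence, if $r$, $1/R$ and $c_*$ are small, the required Taylor coefficients are attained with $|\rho_c|\le1/4$. Moreover $v=0$, $m=1$ and $\theta_R\Gamma(\psi)=1/2$ on the support of $\rho_c$.
\end{proof}

Near each site we use Lagrangian coordinates $y$, defined by
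\[
x=(X(y_1+t),y_2),\qquad X'=1+(X^-)^\beta,\quad X(0)=0.
\]
Then $X\in\Ck{\lceil\beta\rceil}$, $X(s)=s$ for $s\ge0$, and $2s\le X(s)\le s$ for small $s<0$. With $u=m\rho$ we have $\rho\dd x=u\dd y$, and the equation $\partial_t\rho+\dv(\rho v+qw)=0$ becomes
\begin{equation}\label{eq:lag}
\partial_tu+\partial_{y_1}(qw_1)+\partial_{y_2}(m\,qw_2)=0.
\end{equation}

\subsection{The initial datum}

Let $\ell_1>0$ be small and set, for $n\ge1$,
\[
\ell_{n+1}=\ell_n^{1+\gamma},\qquad a_n=\ell_n^\beta,\qquad\lambda_n=a_n^\alpha\ell_n^{23/4},\qquad s_n=a_n\ell_n^3,\qquad T_n=11\,\ell_n.
\]
Then $T_{n+1}<\ell_n$ and
\begin{equation}\label{eq:scale}
a_n^\alpha\ell_n^K=a_n,\qquad s_{n+1}=\ell_n^{3/2}s_n,\qquad\ell_n^{3/2}a_n\le a_{n+1}\le\ell_na_n,\qquad\ell_n^{1/4}s_{n+1}=\lambda_n\ell_n^{K-1}.
\end{equation}
From now on, the constants $c,C>0$ do not depend on $\ell_1$, $n$ or $\delta$. The symbol $o(\cdot)$ refers to $\ell_1\to0$, uniformly in $n$ and $\delta$.

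Gate $n$ lies at the site $P_n$. For $1\le i\le\ell_n/(10\lambda_n)$ put
\[
h_i=\ell_n+10\,i\lambda_n,\qquad\mathsf d_i(y)=\max\Big\{\frac{|y_1+5\ell_n|}{\ell_n},\frac{|y_2-h_i|}{\lambda_n}\Big\}.
\]
The \emph{cells} of the gate are the disjoint rectangles $\{\mathsf d_i\le4\}$, and its \emph{cores} are the rectangles $\{\mathsf d_i\le1\}$. Both families have total area comparable to $\ell_n^2$. They lie in $[-9\ell_n,-\ell_n]\times[\ell_n,3\ell_n]$, so different gates are disjoint. Let $b_n$ be a sum of rescaled copies of a fixed cut-off, equal to $1$ on the cores and supported in the sets $\{\mathsf d_i<2\}$. Define
\[
d_n(y)=(y_2^J+a_n)\,b_n(y).
\]
We have $\norm{d_n}_{\Ck k}\le C\ell_n^J\lambda_n^{-k}$, which is summable, and $|\partial_1^jd_n|\le C\ell_n$ for $j\le5$.

Next we cancel the field produced by the passive motion of the gates. Let $Q$ be a small fixed open square centred at $0$. Consider pairs $d=(d^0,d^1)$, one function for each site, compactly supported in $Q$ and with $\partial_1^jd$ continuous for $j\le5$. Put $\norm{d}_*=\sum_{j\le5}\|\partial_1^jd\|_{\Lp1}$. The passive solution with $u=d$ has the field
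\[
\Psi_d(t,x)=\sum_{i=0,1}\int\nabla\eta\big(x-P_i-(X(y_1+t),y_2)\big)\,d^i(y)\dd y.
\]
Five time derivatives can be moved onto $d$ by translating $y_1$, and $\lceil\beta\rceil$ more can fall on $X$. Thus $\norm{\Psi_d}_{\Ck D}\le C\norm{d}_*$ for small times. The Taylor coefficients of $\Psi_d$ of order less than $D$ at $(0,P_0)$ and $(0,P_1)$ therefore define a bounded linear map $\mathcal J$ of finite rank.

Smooth pairs supported in $Q\setminus\{y_2=0\}$ are dense for $\norm{\cdot}_*$. Hence a fixed finite-dimensional space of such pairs is mapped bijectively onto the range of $\mathcal J$. Choose $d_0$ in this space such that $d=d_0+\sum_{n\ge1}d_n$ satisfies $\mathcal Jd=0$. Then $d_0=o(1)$. For small $\ell_1$, its support misses the gates and $0\le1-y_2^J+d_0\le1$ in $Q$. We define
\[
u_o=m\rho_b+d,\qquad\rho_o=u_o/m\in\Cc k.
\]

Outside the gates $0\le u_o\le1$. In gate $n$ we have $0\le u_o\le1+a_n$, with $u_o=1+a_n$ on the cores. Let $e_n$ be the restriction of $(u_o-1)^+$ to gate $n$, so that $\int e_n\dd y\le Ca_n\ell_n^2$. Let $\bar\rho$ be the passive solution with datum $\rho_o$. For $t\le\ell_n$ the support of $e_n$ lies in $\{x_1\le-\ell_n\}$, where $m\ge1+a_n$. Hence
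\begin{equation}\label{eq:dorm}
\bar\rho\le1\quad\text{in gate $n$, for }t\le\ell_n.
\end{equation}
In particular $\rho_o\le1$. By Lemma~\ref{lem:back} and the choice of $d_0$, near both sites
\begin{equation}\label{eq:pasfield}
-\nabla\eta*\bar\rho=(c_*x_1^K,0)+O\big((t+|x|)^{\beta+5}\big),\qquad|\nabla^2\eta*\bar\rho|\le C(t+|x|)^{K-1}.
\end{equation}

\subsection{Bounds on a single gate}

Fix $N\ge2$ and $\delta=a_{N+1}$. Let $\rho=\rho_\delta$, $W=-\nabla\eta*\rho$ and $w=\eps W/\sqrt{1+|W|^2}$. From now on, \eqref{eq:loc} is meant with this field and with $f_\delta(r)=r^+H_\delta(r-1)$. By Lemma~\ref{lem:kato}, it preserves order and contracts $\Lp1$ distances.

Given $t\le T_1$, remove from $u_o$ all the $e_n$ with $\ell_n<t$. By~\eqref{eq:dorm} and Section~\ref{sec:pas}, the resulting passive solution solves~\eqref{eq:loc} up to time $t$. Comparing both $\rho$ and $\bar\rho$ with it gives $\norm{\rho(t)-\bar\rho(t)}_{\Lp1}\le Ct^{\beta+2}$. So near both sites
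\begin{equation}\label{eq:field}
W=(c_*x_1^K,0)+O\big((t+|x|)^{\beta+2}\big),\qquad|\nabla W|\le C(t+|x|)^{K-1}.
\end{equation}

For $n\ge2$, let $\rho^n=u^n/m$ be the solution to~\eqref{eq:loc} with $u^n(0)=\min\{u_o,1\}+e_n$, and let $q^n=f_\delta(\rho^n)$. Let $\sigma_n$ be the difference between $\rho^n$ and the passive solution with the same datum. Denote by $\underline\rho$ the passive solution with datum $\min\{u_o,1\}/m$. Comparison with $\underline\rho$, and~\eqref{eq:dorm}, give
\begin{equation}\label{eq:sig}
\norm{\sigma_n(t)}_{\Lp1}\le Ca_n\ell_n^2\quad\text{for all }t,\qquad q^n=0\quad\text{for }t\le\ell_n.
\end{equation}

\begin{lemma}[Confinement]\label{lem:conf}
Let $n\ge2$ and $j\in\{n-1,n\}$. For $t\le T_j$ we have $\rho^n\le1+Ca_j$ and $q^n\le Ca_j^\alpha$. Moreover, $q^n$ and $\sigma_n$ vanish outside the sets $\{\mathsf d_i\le3\}$ of gate $n$, and $\sigma_n$ has zero integral on each cell.
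\end{lemma}

\begin{proof}
For $t\le T_j$ the gate lies in $\{|x|<30\ell_j\}$. Let $\hat w$ be $w$ times a cut-off equal to $1$ on this ball and supported in $\{|x|<60\ell_j\}$. By~\eqref{eq:field},
\[
|\hat w_1|\le C\ell_j^K,\qquad|\hat w_2|\le Ca_j,\qquad|\dv\hat w|\le C\ell_j^{K-1}.
\]
Let $\hat\rho$ solve~\eqref{eq:loc} with field $\hat w$ and datum $\rho^n(0)$, and let $\hat q=f_\delta(\hat\rho)$. Then $E=m(\hat\rho-\underline\rho)\ge0$. The equation is linear outside the support of $\hat w$, and $|v|\le2$ near the site. So $E=0$ outside $\{|x|\le90\ell_j\}$. Inside this ball, $|\dv v|\le Ca_j/\ell_j$.

Set $\Phi(t,\kappa)=\int(\hat\rho(t)-\kappa)^+\dd x$. For $1+a_j\le\kappa\le2$, the entropy inequality and~\eqref{eq:scale} give, in distributions,
\[
\partial_t\Phi\le C\big(a_j\ell_j^{-1}+(\kappa-1)^\alpha\ell_j^{K-1}\big)\,|\{\hat\rho>\kappa\}|\le-C\,\frac{\kappa-1}{\ell_j}\,\partial_\kappa\Phi.
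\]
Hence the continuous function $\Phi$ does not increase along $\kappa=1+a_je^{Ct/\ell_j}$, and it vanishes at $t=0$. This proves $\hat\rho\le1+Ca_j$ and $\hat q\le Ca_j^\alpha$ for $t\le T_j$.

Where $2\le\mathsf d_i\le4$ we have $m\underline\rho=1-y_2^J\le1-\ell_n^J$, so $\hat q>0$ implies $E\ge\ell_n^J$. Since $a_j\le a_n\ell_n^{-3/2}$ and $a_n\ell_n^{-J}\le\ell_n^{10}$, in this region
\[
\hat q\,|\hat w_1|\le Ca_j\ell_n^{-J}E=o(\ell_n)E,\qquad m\hat q\,|\hat w_2|\le Ca_j^{1+\alpha}\ell_n^{-J}E\le Ca_n^\alpha\ell_n^7E=o(\lambda_n)E.
\]
The function $E$ satisfies~\eqref{eq:lag} with $\hat q,\hat w$. Test this equation with $\zeta=\min\{1,(4\mathsf d_i-8-t)^+\}$ in the cells and $\zeta=1$ outside. Where $0<\zeta<1$ we have $\partial_t\zeta=-1$, $|\partial_1\zeta|\le4/\ell_n$ and $|\partial_2\zeta|\le4/\lambda_n$. So $\int E\zeta\dd y$ does not increase, and it is zero initially.

Thus $\hat\rho=\underline\rho\le1$ outside the sets $\{\mathsf d_i\le3\}$, while $\hat w=w$ near these sets. The entropy condition is local, so $\hat\rho$ also solves~\eqref{eq:loc} with field $w$, and $\hat\rho=\rho^n$. The last claim follows from~\eqref{eq:lag}.
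\end{proof}

We measure the output of gate $n$ by the horizontal displacement of its mass. By~\eqref{eq:lag}, for $t\le T_{n-1}$,
\begin{equation}\label{eq:p}
p_n(t):=\int y_1\big(u^n(t)-u^n(0)\big)\dd y=\int_0^t\!\!\int q^nw_1\dd y\dd s.
\end{equation}
For $10\ell_n\le t\le T_{n-1}$, in the gate we have $x_1=y_1+t\in[t/10,t]$. There, by~\eqref{eq:field},
\begin{equation}\label{eq:late}
m=1,\qquad w_1\ge c\,t^K.
\end{equation}

\begin{lemma}[Vertical field]\label{lem:vert}
For $n\ge2$, $t\in[\ell_n,T_n]$, and at distance at most $30\ell_n$ from $P_n$,
\[
W_2=\mu\,p_{n+1}(t)+o\big(\ell_n^{1/4}s_{n+1}\big).
\]
\end{lemma}

\begin{proof}
Add $\sigma_n+\sigma_{n+1}$ to the passive solution with datum $(u_o-\sum_{i\ge n+2}e_i)/m$. By Lemma~\ref{lem:conf}, for $t\le T_n$ the sum equals $\rho^n$ in the cells of gate $n$, and $\rho^{n+1}$ in those of gate $n+1$. Outside their subsets $\{\mathsf d_i\le3\}$ it is passive, and at most $1$ by~\eqref{eq:dorm}. So it solves~\eqref{eq:loc}, and contraction gives
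\[
\norm{(\rho-\bar\rho-\sigma_n-\sigma_{n+1})(t)}_{\Lp1}\le Ca_{n+2}\ell_{n+2}^2=C\ell_{n+1}^{1/2-\gamma}s_{n+1}=o\big(\ell_n^{1/4}s_{n+1}\big).
\]
It remains to convolve $\bar\rho$, $\sigma_n$ and $\sigma_{n+1}$ with $-\partial_2\eta$. By~\eqref{eq:pasfield}, the first term is $O(\ell_n^{\beta+5})=O(\ell_n^{1/2}s_{n+1})$.

By~\eqref{eq:even}, the function $x'\mapsto\partial_2\eta(x-x')$ oscillates by at most $C(\ell_n^3+\lambda_n)\le C\ell_n^3$ on each cell of gate $n$. Since $\sigma_n$ has zero integral on each cell, \eqref{eq:sig} shows that the second term is also $O(\ell_n^{\beta+5})$.

In gate $n+1$, the derivative of $x'\mapsto-\partial_2\eta(x-x')-\mu x_1'$ with respect to $x_1'$ is $O(\ell_n)$. So this function oscillates by at most $C\ell_n\ell_{n+1}$ on each cell. As $t\ge T_{n+1}$, we have $\int x_1'\sigma_{n+1}\dd x'=p_{n+1}(t)$. The third term is therefore $\mu p_{n+1}(t)+O(\ell_ns_{n+1})$.
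\end{proof}

\subsection{Switching}

Given constants $c_0,C_0>0$, we say that gate $n$ \emph{fires} if $p_n\ge c_0s_n$ on $[T_n,T_{n-1}]$, and that it is \emph{silent} if $|p_n|\le C_0\ell_n^{1/4}s_n$ on this interval.

\begin{proposition}[Switching]\label{prop:sw}
There are $c_0,C_0$ such that, if $\ell_1$ is small enough, for all $N$ and all $2\le n\le N$:
\begin{itemize}
\item[{\rm(i)}] if gate $n+1$ is silent, then gate $n$ fires;
\item[{\rm(ii)}] if gate $n+1$ fires, then gate $n$ is silent.
\end{itemize}
\end{proposition}

\begin{proof}
We drop the index $n$ from $\ell,a,\lambda,s,u,q$. Double integrals are taken in $(t,y)$ over $t\le T_n$. Note that $\delta\le a_{n+1}\le\ell a$. For $t\in[10\ell,11\ell]$, in the gate we have $u=\rho^n\le1+Ca$, and $q\ge(u-1)^\alpha$ wherever $u\ge1+2\delta$. Since $a^{1-\alpha}=\ell^K$,
\begin{equation}\label{eq:exc}
(u-1)^+\le2\ell a+C\ell^Kq\qquad\text{for }t\in[10\ell,11\ell].
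\end{equation}

(i) We have $\ell_{n+1}=o(\ell)$. So Lemma~\ref{lem:vert} and~\eqref{eq:scale} give $w_2=o(\lambda\ell^{K-1})$ in the gate for $t\in[\ell,T_n]$. By~\eqref{eq:sig} and Lemma~\ref{lem:conf},
\[
\frac1\lambda\iint q|w_2|\le Ca^\alpha\ell^3\,o(\ell^{K-1})=o(a\ell^2).
\]
Put $F=\iint q|w_1|$. Let $\zeta(y)\in[0,1]$ be supported in the cores, with $\int\zeta\ge c\ell^2$, $|\partial_1\zeta|\le C/\ell$ and $|\partial_2\zeta|\le C/\lambda$. Since $u(0)=1+a$ on the cores, \eqref{eq:lag} yields
\[
\int(u(t)-1)\,\zeta\dd y\ge c\,a\ell^2-CF/\ell-o(a\ell^2)\qquad\text{for }t\le T_n.
\]
By~\eqref{eq:exc} and~\eqref{eq:late}, the average of the left-hand side over $[10\ell,11\ell]$ is at most $Ca\ell^3+CF/\ell$. Hence $F\ge cs$.

Since $K$ is even, \eqref{eq:field} gives $w_1\ge-C\ell^{\beta+2}$ in the gate for $t\le T_n$. Thus $p_n(T_n)\ge F-o(s)\ge c_0s$, where $c_0>0$ does not depend on $C_0$ provided $\ell_1$ is small enough. By~\eqref{eq:p} and~\eqref{eq:late}, $p_n$ is non-decreasing on $[T_n,T_{n-1}]$. So the gate fires.

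(ii) By Lemma~\ref{lem:vert}, in the gate $w_2$ has the sign of $\mu$ and $|w_2|\ge cs_{n+1}$ for $t\in[\ell,T_n]$. Test~\eqref{eq:lag} with $y_2-h_i$ in the $i$-th cell and sum over $i$. By~\eqref{eq:sig},
\[
c\,s_{n+1}\iint q\le4\lambda\norm{\sigma_n(T_n)}_{\Lp1}\le C\lambda a\ell^2,\qquad\text{hence}\qquad\ell^K\iint q\le C\ell^{1/4}s.
\]
In particular $|p_n|\le C\ell^{1/4}s$ up to time $T_n$. Moreover, by~\eqref{eq:exc} there is $t_*\in[10\ell,11\ell]$ such that
\[
\int(u(t_*)-1)^+\dd y\le Ca\ell^{9/4}.
\]
Compare $\rho^n$, from time $t_*$ on, with the passive solution starting from $\min\{u(t_*),1\}/m$. This gives $\int|u(t)-u(t_*)|\dd y\le Ca\ell^{9/4}$ for $t\in[t_*,T_{n-1}]$. The integrand is supported in the gate, where $|y_1|\le9\ell$. Hence $|p_n(t)-p_n(t_*)|\le C\ell^{1/4}s$, and the gate is silent for a suitable $C_0$.

The constants are chosen in this order: $c_0$ from (i), then $C_0$ from (ii), and finally $\ell_1$.
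\end{proof}

\subsection{Proof of Theorem~\ref{thm:non}}

Fix $\ell_1$ small enough. This fixes $\rho_o$, independently of $N$. For $\delta=a_{N+1}$, the function $f_\delta$ vanishes on $[0,1+a_{N+1}]$. So $\rho^{N+1}$ is passive, $p_{N+1}=0$, and gate $N+1$ is silent. By Proposition~\ref{prop:sw}, a gate $n\in\{2,\dots,N\}$ fires if $N-n$ is even and is silent if $N-n$ is odd. Lemma~\ref{lem:vert} then gives, for $2\le n<N$,
\begin{equation}\label{eq:par}
\big|(\partial_2\eta*\rho_{a_{N+1}})(T_n,P_n)\big|\
\begin{cases}
\ge\frac12|\mu|\,c_0\,s_{n+1}&\text{if $N-n$ is odd},\\[2pt]
\le\frac14|\mu|\,c_0\,s_{n+1}&\text{if $N-n$ is even}.
\end{cases}
\end{equation}

Given $T>0$, fix $n\ge2$ with $T_n\le T$. By Theorem~\ref{thm:ex}, the functions $\rho_{a_{N+1}}$ converge in $\Lp1(\Pi)$ to a solution to~\eqref{eq:1} along a sequence of even $N$, and also along a sequence of odd $N$. By~\eqref{eq:time}, their convolutions with $\partial_2\eta$ converge uniformly. So~\eqref{eq:par} shows that the two solutions are different.

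Finally, by Theorems~\ref{thm:ex} and~\ref{thm:un}, the curve $\delta\mapsto\rho_\delta$ is continuous from $]0,1]$ to $\Lp1(\Pi)$ and has relatively compact range. Its set of limit points as $\delta\to0$ is a decreasing intersection of compact connected sets, hence is connected. This set consists of solutions and has at least two elements, so it has the cardinality of the continuum.\qed

\appendix
\section{Technical Lemma}\label{sec:tec}

\begin{proof}[Proof of Lemma~\ref{lem:kato}]
We double the variables as in~\cite{Kruzkov,KR}, and treat the commutators as in~\cite{DL}. No regularity of $f$ is needed.

First, test functions concentrating near $t=0$ give
\[
\operatorname*{ess\,lim\,sup}_{t\to0}\int\langle|\rho(t)-A(\kappa)|\rangle\,\zeta\le\int|\rho_o-A(\kappa)|\,\zeta\qquad\text{for }\zeta\in\Cc1(\R^2;\R^+).
\]
Since $A$ is onto, approximating $\rho_o$ by step functions shows that $\langle|\rho(t)-\rho_o|\rangle\to0$ in $\Lp1_{loc}$ as $t\to0$ outside a negligible set. The same holds for $\rho'$.

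Let $z=z(t,x,\omega)$, $z'=z'(s,y,\omega')$ and $S=\frac12(1+\sgn(z-z'))$. Combine each entropy inequality with the corresponding weak formulation, choose $\kappa=z'$ in the first and $\kappa=z$ in the second, integrate and add. For test functions $\psi(t,x,s,y)\ge0$ we obtain
\begin{multline*}
\iiiint\Big\langle(\rho-\rho')^+\big(\partial_t\psi+\partial_s\psi+v(x)\cdot\nabla_x\psi+v(y)\cdot\nabla_y\psi\big)+(q-q')^+\big(w\cdot\nabla_x\psi+w'\cdot\nabla_y\psi\big)\\
+S\big[\rho\dv v(y)-\rho'\dv v(x)+q\dv w'-q'\dv w+G'(s,y,z')-G(t,x,z)\big]\psi\Big\rangle\ge0,
\end{multline*}
where $w=w(t,x)$ and $w'=w'(s,y)$. We remove $S$ by means of
\begin{align*}
S\,[q\dv w'-q'\dv w]&\le(q-q')^+\dv w'+q'\,|\dv w'-\dv w|,\\
S\,[G'(s,y,z')-G(t,x,z)]&\le-\big(G'(t,x,z)-G'(t,x,z')\big)^++C(|t-s|+|x-y|)\,z',
\end{align*}
and of the analogue of the first bound for $v$.

Let $Y_h$ be an even mollifier on $\R^2$ supported in the ball of radius $h$. Take for $\psi$ the product of $\varphi(t,x)Y_h(x-y)$ and a mollifier in $t-s$, and let the width of the latter tend to zero. With $s=t$, this gives
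\begin{multline}\label{eq:dbl}
\iiint\Big\langle(\rho-\rho')^+(\partial_t\varphi+v\cdot\nabla\varphi)+(q-q')^+w\cdot\nabla\varphi-\big(G'(z)-G'(z')\big)^+\varphi\Big\rangle Y_h\\
\ge\mathcal R-\int_0^T\norm{\varphi(t)}_{\Lp\infty}\big(\norm{\dv(w-w')}_{\Lp\infty}\norm{q'}_{\Lp1}+Ch\big)\dd t,
\end{multline}
where
\[
\mathcal R=\iiint\varphi\,\Big\langle(\rho-\rho')^+\dv_y\big[(v(x)-v(y))Y_h\big]+(q-q')^+\dv_y\big[(w(t,x)-w'(t,y))Y_h\big]\Big\rangle.
\]

The function $\dv_y[(v(x)-v(y))Y_h]$ is $O(h^{-2})$, is supported in $\{|x-y|\le h\}$, and has zero integral in $y$. We may therefore subtract from $(\rho-\rho')^+$ its value at $y=x$. So the first part of $\mathcal R$ is bounded by $C\norm{\varphi}_{\Lp\infty}\vartheta(h)$, where
\[
\vartheta(h)=h+\sup_{|\xi|\le h}\norm{z'(\cdot,\cdot+\xi,\cdot)-z'}_{\Lp1}\longrightarrow0\qquad\text{as }h\to0.
\]
In the second part write $w(t,x)-w'(t,y)=(w'(t,x)-w'(t,y))+(w-w')(t,x)$. The first summand is treated in the same way. If $w\ne w'$, an integration by parts in $y$ bounds the contribution of the second by $\int\norm{\varphi(t)}_{\Lp\infty}\norm{w-w'}_{\Lp\infty}\tv(q')\dd t$. Hence the right-hand side of~\eqref{eq:dbl} is at least
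\[
-\int_0^T\norm{\varphi(t)}_{\Lp\infty}\mathcal E(t)\dd t-C\norm{\varphi}_{\Lp\infty}\vartheta(h).
\]
Letting $h\to0$ proves (b).

Next keep $h$ fixed, let $\varphi$ tend to the indicator function of $[0,t]$ times a spatial cut-off, and let the cut-off tend to $1$. The flux terms vanish because $z,z'$ are integrable. For a.e.\ $t$ we get
\begin{multline}\label{eq:dblh}
\iint\big\langle(\rho(t,x)-\rho'(t,y))^+\big\rangle Y_h+\int_0^t\!\!\iint\big\langle(G'(z)-G'(z'))^+\big\rangle Y_h\\
\le\iint(\rho_o(x)-\rho_o'(y))^+Y_h+\int_0^t\mathcal E+C\vartheta(h).
\end{multline}
Letting $h\to0$ proves (a).

For (c), take $z'=z$ in~\eqref{eq:dblh}. Since $Y_h$ is even, the first term is at least $\frac12\norm{\rho(t)-Y_h*\rho(t)}_{\Lp1}$. So $Y_h*\rho\to\rho$ in $\Lp\infty(0,T;\Lp1)$. By the weak formulation, each $Y_h*\rho$ is Lipschitz continuous from $[0,T]$ to $\Lp1$ and has constant mass. This proves (c).
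\end{proof}

\end{document}
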